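\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,left=2.25cm,right=2.25cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\Qgf}{{\sf Q}}
\newcommand{\Rgf}{{\sf R}}
\newcommand{\Wgf}{{\sf W}}
\newcommand{\Vgf}{{\sf V}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\vt}{\vartheta}
\DeclareMathOperator{\Res}{Res}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}

\title{A short solution of the six-vertex model on planar maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theta function formula that counts planar
4-valent maps with an Eulerian orientation, with an arbitrary weight on
alternating vertices. One decomposition of maps gives one equation in one
catalytic variable. We check its solution by an elementary computation of
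residues of formal power series. Theta functions are only needed at the
end, to rewrite the answer. The two known hypergeometric cases follow in a
few lines.
\end{abstract}

\maketitle

\section{Introduction}

The six-vertex model on random planar maps goes back to Zinn-Justin
\cite{ZJ} and Kostov \cite{Kos}. Its configurations are 4-valent
(\emph{quartic}) planar maps with an \emph{Eulerian orientation}: two
half-edges enter each vertex, and two leave it. A configuration is
\emph{rooted} by marking one of its directed edges, and a vertex is
\emph{alternating} if its two incoming half-edges are opposite. Let
\[
\Qgf(t,\gamma)=(2\gamma+2)t+(9\gamma^2+16\gamma+10)t^2+\cdots
\]
count rooted configurations by vertices ($t$) and alternating vertices
($\gamma$). Correcting Kostov's solution, Bousquet-M\'elou, Elvey Price and
Zinn-Justin expressed this series by means of
\[
\vt(z)\equiv\vt(z,q)=2q^{1/8}\sin z\prod_{n\ge1}(1-2q^n\cos 2z+q^{2n})(1-q^n).
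\]
Their main result \cite[Thm.~3]{BEZ} is the following, where primes denote
derivatives in $z$.

\begin{Theorem}\label{thm:theta}
Let $\gamma=-2\cos2\alpha$. Define the formal power series $q=t+O(t^2)$ and
$\Rgf$ by
\begin{align*}
t&=\frac{\cos\alpha}{64\sin^3\alpha}
\left(\frac{\vt''(\alpha)}{\vt'(\alpha)}
-\frac{\vt(\alpha)\vt'''(\alpha)}{\vt'(\alpha)^2}\right),\\
\Rgf&=\frac{\cos^2\alpha}{96\sin^4\alpha}\,
\frac{\vt(\alpha)^2}{\vt'(\alpha)^2}
\left(\frac{\vt'''(0)}{\vt'(0)}-\frac{\vt'''(\alpha)}{\vt'(\alpha)}\right).
\end{align*}
Then
\begin{equation}\label{eq:main}
\Qgf(t,\gamma)=\frac{t-(\gamma+2)t^2-\Rgf}{(\gamma+2)t^2}.
\end{equation}
\end{Theorem}

The derivation sketched in \cite{BEZ} rests on a ``one-cut'' property. We
know of two complete proofs. Elvey Price and Zinn-Justin \cite{EZ} use that
property to guess the solution of a system in two catalytic variables. They
then define three functions by integrals, and verify the system by studying
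the expansions and cuts of these functions. Bousquet-M\'elou and Elvey Price
\cite{BE25} work with formal power series. They decompose several families
of labelled quadrangulations, reduce the resulting system to a
characterisation involving the condition $\mathcal M(\mathcal M(x))=x$, and
then solve for $\mathcal M$. For $\gamma=1$ there is also a recent bijection
with trees, due to Albenque, Duchi and Schabanel \cite{ADS}.

The proof given here needs no second catalytic variable, no labelled maps
and no cuts. It produces the answer in the following form, whose
coefficients are visibly polynomials in $\gamma$.

\begin{Theorem}\label{thm:lambert}
Let $d_n=1/(1+\gamma q^n+q^{2n})$ and
$A=1+2(\gamma+2)\sum_{n\ge1}q^nd_n$. Then \eqref{eq:main} holds with
\begin{equation}\label{eq:tR}
t=\frac1{A^2}\sum_{n\ge1}nq^n(1-q^{2n})d_n^2,
\qquad
\Rgf=\frac1{A^3}\sum_{n\ge1}n^2q^nd_n .
\end{equation}
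\end{Theorem}

The method also gives the two hypergeometric formulas of \cite{BE20} and
\cite[Thms.~1 and~2]{BEZ}, without any modular identity.

\begin{Corollary}\label{cor:01}
If $\gamma=0$ or $\gamma=1$, then
\[
t=\sum_{n\ge0}\frac1{n+1}\binom{2n}{n}\binom{(2+\gamma)n}{n}\Rgf^{n+1}.
\]
\end{Corollary}

In Section~\ref{sec:eq} we characterise $\Qgf$ by a formal version of the
saddle point equation of \cite{ZJ,Kos}. The maps used there, and the
splitting of vertices, are those of \cite{BEZ,EZ}. Cutting along a whole
cycle is a standard step for loop models, see for instance \cite{BBG}. In
Section~\ref{sec:sol} we exhibit the solution and conclude by uniqueness, as
in \cite{EZ}. Our parametrisation is a Fourier expansion of Kostov's, and
the idea of using two formal series exchanged by an involution comes from
\cite{BE25}. The new step is the verification: the equation holds because a
residue changes sign when two variables are exchanged
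(Proposition~\ref{prop:key}). Section~\ref{sec:final} derives
Theorem~\ref{thm:theta} and Corollary~\ref{cor:01}. The only results that we
quote are two classical identities for $\vt$, which serve to
rewrite~\eqref{eq:tR}.

\section{A functional equation for partially oriented maps}\label{sec:eq}

Let $\omega$ be an indeterminate, let $\KK=\mathbb Q(\omega)$, and write
$\gamma=\omega^2+\omega^{-2}$.

\begin{Definition}
A \emph{W-map} is a planar map with a marked corner, in which some edges are
directed. At the \emph{root}, the vertex of the marked corner, all edges are
undirected. Every other vertex has three half-edges: one incoming, one
outgoing and one undirected. Such a vertex has weight $\omega$ or
$\omega^{-1}$, according as its undirected half-edge lies to the left or to
the right of the directed path through it. Each undirected edge has
weight~$t$.
\end{Definition}

Let $w_k$ be $t$ times the total weight of the W-maps of root degree $k$.
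Thus $w_0=t$, which accounts for the map with no edge. Set
$\Wgf(x)=\sum_{k\ge0}w_kx^{-k-1}$, and
\begin{equation}\label{eq:Wpm}
\Wgf_\pm(x)=\omega^{\mp2}\,\Wgf(\omega^{\mp1}-\omega^{\mp2}x)
=\sum_{j\ge0}\frac{\omega^{\pm2j}w_j}{(\omega^{\pm1}-x)^{j+1}}.
\end{equation}
These are series in $t$ with rational coefficients in $x$. For series of
this kind, poles, polar parts, residues and local expansions are always
taken coefficient by coefficient.

\begin{Proposition}\label{prop:eq}
The series $\Wgf$ is the only element of $tx^{-1}\KK[x^{-1}][[t]]$ such that
$[x^{-1}]\Wgf=t$ and
\begin{equation}\label{eq:loop}
\Wgf\cdot(x-\Wgf-\Wgf_+-\Wgf_-)\quad\text{has no pole at }x=0.
\end{equation}
Moreover,
\begin{equation}\label{eq:w1}
w_1=(\omega+\omega^{-1})\,t^2\,\bigl(1+\Qgf(t,\gamma)\bigr).
\end{equation}
\end{Proposition}

\begin{proof}
Expand \eqref{eq:Wpm} in powers of $x$ and extract the coefficient of
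$x^{-k-1}$ in \eqref{eq:loop}. The condition becomes: for all $k\ge0$,
\begin{equation}\label{eq:rec}
w_{k+1}=\sum_{i+j=k-1}w_iw_j+\sum_{i,j\ge0}\binom{i+j}{i}
\left(\omega^{j-i-1}+\omega^{i+1-j}\right)w_{k+i}\,w_j .
\end{equation}
As $w_0=t$ and all $w_k$ are multiples of $t$, this determines the $w_k$
order by order in $t$, which proves uniqueness.

To prove \eqref{eq:rec}, take a W-map of root degree $k+1$. List the
half-edges at the root counterclockwise from the marked corner, and let $e$
be the edge containing the last one. If $e$ is a loop, it separates two
arbitrary W-maps whose root degrees add up to $k-1$. This gives the first
sum.

Otherwise $e$ ends on one of the disjoint simple cycles formed by the
directed edges, say $C$. Apart from $e$, let $C$ carry $i$ undirected
half-edges on the side of the root, and $j$ on the far side. Shrinking $C$
and the side of the root to a point leaves a W-map of root degree $j$, which
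we mark at the former position of $e$. Shrinking instead $C$ and the far
side, and then contracting $e$, leaves a W-map of root degree $k+i$, whose
last $i$ half-edges come from $C$. Conversely, given $k,i,j$ and any two
W-maps of these root degrees, we rebuild the map by choosing how the $i$ and
the $j$ half-edges are interleaved along $C$, starting from $e$, and
choosing the direction of $C$. There are $\binom{i+j}{i}$ interleavings, and
the two directions give the vertices of $C$ the weights
$\omega^{\pm(j-i-1)}$. This gives the second sum. In both sums the weight of
$e$ is absorbed by the factor $t$ in the definition of the $w_k$.

For \eqref{eq:w1}, take a rooted quartic Eulerian orientation. Split each
vertex into two vertices joined by an undirected edge, each of which keeps
one incoming and one outgoing half-edge. A non-alternating vertex has one
planar splitting of this kind, of weight $t$. An alternating vertex has two,
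of weights $t\omega^{2}$ and $t\omega^{-2}$, which add up to $t\gamma$.
Contracting the undirected edges undoes the splitting. Now subdivide the
marked edge, and join the new vertex by an undirected edge to a root of
degree~$1$ placed on its left or on its right. This multiplies the weight by
$t(\omega+\omega^{-1})$. Every W-map of root degree~$1$ arises exactly once,
except for the two in which the neighbour of the root carries a directed
loop. These two give the term $1$ in \eqref{eq:w1}.
\end{proof}

\section{Solution in terms of Lambert series}\label{sec:sol}

We now work with series in $q$ whose coefficients are rational functions of
$u$ or of $x$. A prime denotes the derivative in that variable, and $\Res$
the residue at $0$. In this section $t$ and $\Rgf$ are the series
\eqref{eq:tR}. Since $t=q+O(q^2)$, a series in $q$ is also a series in $t$.

We first recall how to change variables. Let $f\in\KK(u)[[q]]$, and let
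$U\in\KK(x)[[q]]$ have as its coefficient of $q^0$ a M\"obius transformation
$U_0$. Then $f(U)$ is defined by Taylor's formula at $U_0$. If $U_0(0)=0$,
then
\begin{equation}\label{eq:change}
\Res f(U)\,U'=\Res f .
\end{equation}
Indeed, this is the usual invariance of residues when $U=U_0$, and
$f(U)U'-f(U_0)U_0'$ is the derivative of
$\sum_{m\ge1}f^{(m-1)}(U_0)(U-U_0)^m/m!$.

\subsection*{Two series and two symmetries}
Write $q=uv$, and define two elements of $\KK[[u,v]]$ by
\[
a=-\frac1A\sum_{n\ge1}d_n\,u^n(1-v^n)^2,
\qquad
b=-\frac1A\sum_{n\ge1}d_n\,v^n(1-u^n)^2 .
\]
The first symmetry is evident: \emph{exchanging $u$ and $v$ exchanges $a$
and $b$.} For the second one, substitute $v=q/u$ and use
$d_n=1-(\gamma+q^n)q^nd_n$. This gives
\begin{equation}\label{eq:ab}
\begin{aligned}
A\,a(u)&=\frac{u}{u-1}
+\sum_{n\ge1}q^nd_n\bigl(2+\gamma u^n+q^n(u^n-u^{-n})\bigr),\\
A\,b(u)&=\sum_{n\ge1}q^nd_n\,(2-u^n-u^{-n}).
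\end{aligned}
\end{equation}
Hence $a$ and $b$ lie in $\KK(u)[[q]]$ and, by the definition of $A$,
\begin{equation}\label{eq:inv}
a(1/u)=1-a(u)-\gamma\,b(u),\qquad b(1/u)=b(u).
\end{equation}

Both $t$ and $\Rgf$ can be read off these series. Since
$Aua'=\sum_{n\ge1}nd_n(q^{2n}u^{-n}-u^n)$, taking the constant term of
$b\cdot ua'$ gives
\begin{equation}\label{eq:t}
\Res b\,a'=t .
\end{equation}
Since $2-u^n-u^{-n}=-u^{-n}(u^n-1)^2$, we have, as $u\to1$,
\begin{equation}\label{eq:R}
b(u)=-A^2\Rgf\,(u-1)^2+O\bigl((u-1)^3\bigr).
\end{equation}

\subsection*{From $u$ to $x$}
Let $X_\pm=\omega^{\pm1}a+\omega^{\mp1}b$. By \eqref{eq:ab}, we have
$X_\pm(u)=cu/(u-1)+L(u)$, where $c=\omega^{\pm1}/A$ and
$L\in q\KK[u,u^{-1}][[q]]$. The equation $X_\pm(U)=x$ thus reads
\begin{equation}\label{eq:U}
U=1+\frac{c}{x-c-L(U)} .
\end{equation}
It forces $U_0=x/(x-\omega^{\pm1})$, and then determines a unique solution
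$U=U_\pm(x)$ order by order in $q$. The ring
$\KK[1/x,1/(x-\omega^{\pm1})]$ contains $U_0$ and $1/U_0$, hence by
induction all coefficients of $U$ and $1/U$. So the series
\[
F_\pm(x)=\omega^{\mp1}\,b\bigl(U_\pm(x)\bigr)
\]
is a multiple of $q$, and has poles only at $0$ and $\omega^{\pm1}$. At
infinity, \eqref{eq:U} gives $U=1+c/x+O(x^{-2})$, so that by \eqref{eq:R},
\begin{equation}\label{eq:infty}
F_\pm(x)=-\omega^{\pm1}\Rgf\,x^{-2}+O(x^{-3}).
\end{equation}

By \eqref{eq:inv} we have
$X_\pm(1/u)=\omega^{\pm1}-\omega^{\pm2}X_\mp(u)$. The uniqueness of $U_\pm$
then gives $U_\pm(x)=1/U_\mp(\omega^{\mp1}-\omega^{\mp2}x)$, and since
$b(1/u)=b(u)$,
\begin{equation}\label{eq:reflect}
F_\pm(x)=\omega^{\mp2}F_\mp(\omega^{\mp1}-\omega^{\mp2}x).
\end{equation}
The exchange of $u$ and $v$ controls the poles at $0$.

\begin{Proposition}\label{prop:key}
The series $F_+-F_-$ and $F_+\cdot(x-F_-)$ have no pole at $x=0$.
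\end{Proposition}

\begin{proof}
Let $f,g\in\KK[[u,v]]$, viewed in $\KK((u))[[q]]$ through $v=q/u$. Then
$\Res fg'$ changes sign when $u$ and $v$ are exchanged in both $f$ and $g$.
It suffices to check this for $f=u^iv^j$ and $g=u^kv^l$, and then the
residue is $(k-l)q^{j+l}$ if $i+k=j+l$, and $0$ otherwise.

The exchange sends $X_+$ to $X_-$, and $\omega^{-1}b$ to
$\omega^{-1}a=X_--\omega b$. Using \eqref{eq:change} and
$X_\pm'(U_\pm)U_\pm'=1$ for the first and last equalities, we obtain, for
all $j,k\ge0$,
\begin{align*}
\Res x^kF_+^{\,j}&=\Res X_+^k\,(\omega^{-1}b)^j\,X_+'\\
&=-\Res X_-^k\,(X_--\omega b)^j\,X_-'=-\Res x^k(x-F_-)^j .
\end{align*}
Thus $p_j=F_+^{\,j}+(x-F_-)^j$ has no pole at $0$. The two series in the
statement are $p_1-x$ and $(p_1^2-p_2)/2$.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:lambert}}
By Proposition~\ref{prop:key}, the series $F_+$ and $F_-$ have the same
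polar part at~$0$, say $\Vgf\in tx^{-1}\KK[x^{-1}][[t]]$. Define $\Vgf_\pm$
from $\Vgf$ as in \eqref{eq:Wpm}. By \eqref{eq:reflect}, the polar part of
$F_\pm$ at $\omega^{\pm1}$ is $\Vgf_\pm$. As $F_\pm$ has no other pole and
vanishes at infinity, its partial fraction expansion is
\[
F_\pm=\Vgf+\Vgf_\pm .
\]
It follows that
\[
\Vgf\cdot(x-\Vgf-\Vgf_+-\Vgf_-)=F_+\cdot(x-F_-)-\Vgf_+\cdot(x-\Vgf_-),
\]
which has no pole at $0$, again by Proposition~\ref{prop:key}. Moreover, by
\eqref{eq:change} and \eqref{eq:t},
\[
[x^{-1}]\Vgf=\Res F_+=\Res\omega^{-1}b\,X_+'
=\Res\,(b\,a'+\omega^{-2}b\,b')=t .
\]
Hence $\Vgf=\Wgf$, by Proposition~\ref{prop:eq}. We finally compare the
coefficients of $x^{-2}$ at infinity in $F_+=\Wgf+\Wgf_+$. By \eqref{eq:Wpm}
and \eqref{eq:infty}, this gives $-\omega\Rgf=-\omega t+(1+\omega^2)w_1$.
By \eqref{eq:w1},
\[
\Rgf=t-(\omega+\omega^{-1})\,w_1
=t-(\gamma+2)\,t^2\bigl(1+\Qgf(t,\gamma)\bigr),
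\]
which is \eqref{eq:main}. \qed

\section{Relationships with the known formulas}\label{sec:final}

\subsection*{Proof of Theorem~\ref{thm:theta}}
We check that the series \eqref{eq:tR} are those of
Theorem~\ref{thm:theta}. We use the heat equation
$\vt''=-8q\,\partial_q\vt$ and Kronecker's expansion
\begin{equation}\label{eq:kron}
\frac{\vt'(0)\,\vt(z+\alpha)}{\vt(z)\,\vt(\alpha)}
=\cot z+\cot\alpha+4\sum_{m,n\ge1}q^{mn}\sin(2nz+2m\alpha),
\end{equation}
valid for $0<q<1$ and real $z,\alpha\notin\pi\mathbb Z$. Both can be found
in \cite[Ch.~XXI and its examples]{WW}, where our $q$ is written $q^2$.

As $\gamma+2=4\sin^2\alpha$, the logarithmic derivative of the product
defining $\vt$ is
\[
\frac{\vt'(\alpha)}{\vt(\alpha)}
=\cot\alpha+4\sin2\alpha\sum_{n\ge1}q^nd_n=A\cot\alpha .
\]
Since $q\,\partial_q(q^nd_n)=nq^n(1-q^{2n})d_n^2$, we get
\[
t=\frac{q\,\partial_qA}{8A^2\sin^2\alpha}
=-\frac{\cos\alpha}{8\sin^3\alpha}\;
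q\,\partial_q\!\left(\frac{\vt(\alpha)}{\vt'(\alpha)}\right),
\]
a form that also appears in the physics paper \cite[(3.19)--(3.20)]{DHK}.
The heat equation turns it into the required expression for $t$.

Next, extract the coefficient of $z^2$ in \eqref{eq:kron}. As $\vt$ is odd
and $\sum_{m\ge1}q^{mn}\sin2m\alpha=q^nd_n\sin2\alpha$, we find
\[
\frac{\vt'(\alpha)}{6\,\vt(\alpha)}
\left(\frac{\vt'''(\alpha)}{\vt'(\alpha)}-\frac{\vt'''(0)}{\vt'(0)}\right)
=-8\sin2\alpha\sum_{n\ge1}n^2q^nd_n=-8A^3\Rgf\sin2\alpha .
\]
Substituting $A=\tan\alpha\;\vt'(\alpha)/\vt(\alpha)$ gives the required
expression for $\Rgf$. \qed

\medskip

Formula \eqref{eq:kron} also shows where $a$ and $b$ come from. For
$u=e^{2iz}$ and $\omega^2=-e^{2i\alpha}$, the series $X_\pm$ is an affine
function of Kostov's quotient $\vt(z\pm\alpha)/\vt(z)$. The proof does not
use this fact.

\subsection*{The cases $\gamma=0$ and $\gamma=1$}
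For these values the two symmetries have a common polynomial invariant
(compare the series $\mathcal F$ of \cite{BE25}).

\begin{proof}[Proof of Corollary~\ref{cor:01}]
The series $a$ and $b$ are polynomial in $\gamma$ at each order, so we may
specialise $\gamma$. Let
\[
I=ab(1-a)(1-b)\quad\text{if }\gamma=0,
\qquad
I=ab(1-a-b)\quad\text{if }\gamma=1 .
\]
By \eqref{eq:ab} and \eqref{eq:R}, the series $I$ has no pole at $u=1$, and
takes the value $\Rgf$ there. Its coefficients are thus Laurent polynomials
in $u$, and we write $I=\sum_{n\in\mathbb Z}c_n(q)u^n$. By \eqref{eq:inv} we
have $c_{-n}=c_n$, while the exchange of $u$ and $v$ gives $c_{-n}=q^nc_n$.
So $c_n=0$ for $n\ne0$, and $I=\Rgf$.

In both cases this says that $\beta=b/(1-a)^\gamma$ satisfies
$\beta(1-\beta)=\Rgf/\bigl(a(1-a)^{1+\gamma}\bigr)$. Since $\beta=O(q)$, it
is given by the Catalan series, and
\[
b=\sum_{n\ge0}\frac1{n+1}\binom{2n}{n}
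\frac{\Rgf^{n+1}}{a^{n+1}(1-a)^{(1+\gamma)n+1}} .
\]
Insert this in \eqref{eq:t}, and apply \eqref{eq:change} with
$a=u/(u-1)+O(q)$ in the role of $U$. The result follows, because
$[y^n](1-y)^{-(1+\gamma)n-1}=\binom{(2+\gamma)n}{n}$.
\end{proof}

\subsection*{Further comments}
The series $\Qgf(t,0)/2$ also counts Eulerian orientations of general planar
maps by edges. This is a separate statement, obtained in \cite{BEZ,BE20}
from the bijection of Miermont and Ambj{\o}rn--Budd, and we neither use nor
reprove it. The longer approach of \cite{BE25} has the advantage that it
also records clockwise faces. We do not know how to include this statistic
in the recurrence~\eqref{eq:rec}.

\begin{thebibliography}{BMEPZJ19}

\bibitem[ADS26]{ADS}
M.~Albenque, E.~Duchi, and J.~Schabanel, \emph{A tree bijection for Eulerian
orientations on quartic maps}, 2026, arXiv:2607.22208.

\bibitem[BBG12]{BBG}
G.~Borot, J.~Bouttier, and E.~Guitter, \emph{A recursive approach to the
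$O(n)$ model on random maps via nested loops}, J. Phys. A \textbf{45}
(2012), 045002, arXiv:1106.0153.

\bibitem[BMEP20]{BE20}
M.~Bousquet-M\'elou and A.~Elvey~Price, \emph{The generating function of
planar Eulerian orientations}, J. Combin. Theory Ser. A \textbf{172} (2020),
105183, arXiv:1803.08265.

\bibitem[BMEP25]{BE25}
M.~Bousquet-M\'elou and A.~Elvey~Price, \emph{Refined enumeration of planar
Eulerian orientations}, 2025, arXiv:2503.15046.

\bibitem[BMEPZJ19]{BEZ}
M.~Bousquet-M\'elou, A.~Elvey~Price, and P.~Zinn-Justin, \emph{Eulerian
orientations and the six-vertex model on planar maps}, S\'em. Lothar.
Combin. \textbf{82B} (2019), Art.~70, arXiv:1902.07369.

\bibitem[DHK02]{DHK}
N.~Dorey, T.~J. Hollowood, and S.~P. Kumar, \emph{S-duality of the
Leigh--Strassler deformation via matrix models}, 2002,
arXiv:hep-th/0210239.

\bibitem[EPZJ23]{EZ}
A.~Elvey~Price and P.~Zinn-Justin, \emph{The six-vertex model on random
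planar maps revisited}, J. Combin. Theory Ser. A \textbf{196} (2023),
105739, arXiv:2007.07928.

\bibitem[Kos00]{Kos}
I.~Kostov, \emph{Exact solution of the six-vertex model on a random
lattice}, Nuclear Phys. B \textbf{575} (2000), no.~3, 513--534,
arXiv:hep-th/9911023.

\bibitem[WW27]{WW}
E.~T. Whittaker and G.~N. Watson, \emph{A course of modern analysis}, 4th
ed., Cambridge University Press, 1927.

\bibitem[ZJ00]{ZJ}
P.~Zinn-Justin, \emph{The six-vertex model on random lattices}, Europhys.
Lett. \textbf{50} (2000), no.~1, 15--21, arXiv:cond-mat/9909250.

\end{thebibliography}

\end{document}
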